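\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Risk}{\mathcal R}
\newcommand{\cT}{\overline\Theta}
\newcommand{\Om}{\Omega^{lim}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[The Convergence Criterion for Two-layer ReLU-networks]{A Short Proof of the Convergence Criterion for Two-layer ReLU-networks in the Mean Field Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

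\begin{abstract}
Wojtowytsch showed, under a Morse-Sard condition, that mean field training of a two-layer ReLU-network from an omni-directional initial distribution approaches minimal risk exactly when the velocity potential has a limit. We give a short self-contained proof. A non-zero limit $g$ is ruled out by one differential inequality for the function $-g-c|\theta|^2$. It holds along every trajectory, so no trapping region is needed. The proof never refers to a Bayes optimal predictor, and three of the original assumptions are not used.
\end{abstract}

\maketitle

\section{Introduction}

Gradient descent routinely finds good parameters for wide neural networks, although the risk is far from convex in them. For two-layer models in the mean field scaling, Chizat and Bach \cite{CB18} gave a conditional explanation: if the parameter distribution starts out sufficiently spread and converges, its limit is optimal. For ReLU activation, Wojtowytsch \cite[Theorem 3.5]{W} obtained a criterion which is necessary as well as sufficient, and which does not ask the parameters to converge. Informally, it reads as follows.

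\begin{theorem*}
Let the parameter distribution $\pi_t$ of a two-layer (leaky) ReLU-network follow the Wasserstein gradient flow of a population risk $\Risk$ with convex Lipschitz loss. Assume that the data are regular, that $\pi_0$ is omni-directional, and that a Morse-Sard condition holds. Then the velocity potentials $g_t=\frac{\delta\Risk}{\delta\pi}(\pi_t;\cdot)$ form a precompact family, and
\[
\Risk(\pi_t)\to\inf\Risk\qquad\Longleftrightarrow\qquad g_t\text{ converges}\qquad\Longleftrightarrow\qquad g_t\to0 .
\]
\end{theorem*}

This article gives a simpler proof of the full criterion, stated precisely as Theorem \ref{theorem main}. It departs from the original in three places.

\begin{enumerate}
\item \emph{One inequality replaces the trapping region.} If $g_t\to g$ and $-c<0$ is a regular value of $g$ on the unit sphere, then $q=-g-c|\theta|^2$ satisfies
\[
\dot q=4c\,q+|\nabla q|^2+\nabla q\cdot(\nabla g-\nabla g_t)\geq 4c\,q
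\]
along all trajectories at all late times. Second moments grow at most linearly, so $q\le0$. Letting $c\to0$ gives $g\geq0$, and $g=0$ follows by symmetry.

\item \emph{Arbitrary networks replace the Bayes predictor.} Comparing $\pi_t$ with any other parameter distribution takes one line of convexity. The resulting inequality gives both the linear moment bound and the fact that $g_t\to0$ forces minimal risk. Neither universal approximation nor the sublinear moment estimate of \cite{W} is needed.

\item \emph{Adding one neuron replaces pointwise convergence of the network.} If the risk is nearly minimal, an extra neuron cannot lower it by much, and so $g_t$ is small. This removes the disintegration of the data distribution and the measurable selection theorem.
\end{enumerate}

As a result, the density assumption (P3), the coercivity assumption (LP1) and the assumption (LP3) of an integrable minimizer in \cite{W} play no role in the proof. We use no result of \cite{W}. Beyond elementary analysis, we rely on two textbook facts, stated in Section \ref{section continuity}.

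Section \ref{section background} fixes the setting and Section \ref{section main} contains the statements. Examples and open questions follow in Sections \ref{section examples} and \ref{section conclusion}. The proofs are in Appendix \ref{appendix proofs}. Appendix \ref{appendix sard}, which the main theorem does not depend on, shows that a rate of convergence can stand in for the Morse-Sard condition.

\subsection{Related Work}

The mean field description of two-layer networks was developed in \cite{CB18,MMN,SS}, among others. The idea that a non-optimal limit makes second moments blow up is due to Chizat and Bach \cite{CB18}, as is the use of a regular value. Their argument, adapted in \cite{W}, selects a sublevel set of the limiting potential, shows that the flow eventually points inward on its boundary, and then estimates the growth of the trapped mass.

The shortest version of this step that we know is in \cite[Section 4.3]{BC}, for smooth features and a convergent flow. It passes to a reaction-transport equation on the sphere and tests it with the indicator function of the sublevel set, using the sign of the boundary flux. Petit, Poon and Peyr\'e \cite{PPP} recently developed such `escape regions' for non-homogeneous models, again for convergent flows. Neither work covers the theorem of \cite{W}, and we know of no other proof of it. Our function $q$ is a Chetaev function in the sense of classical stability theory \cite[Theorem 4.3]{Kh}. The set $\{q>0\}$ is the cone over the sublevel set of Chizat and Bach. Since the inequality for $q$ holds inside and outside this set, its boundary never has to be examined.

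The preparatory Lemma \ref{lemma flow} is a condensed form of material in \cite{W}. In particular, the invariant parameter cone and the Lipschitz estimate on it come from there; a similar initialization appears independently in \cite{CB20}. The computation behind Lemma \ref{lemma convexity} is also carried out in \cite{W}, with the Bayes predictor as the competitor. Item (3) above adapts the standard argument that near-minimizers of a smooth function have small gradient.

\subsection{Notations and Terminology}

We write $u=(w,b)\in\R^{d+1}$ for the inner weights and bias of a neuron, $\theta=(a,u)$ for all its parameters, and $z=(x,1)$ for an input $x\in\R^d$. Cones and homogeneity always refer to positive dilations. Expectation over the data is denoted by $\E$, push-forward by $\sharp$, and the space of probability measures with finite second moment by $\mathcal P_2$, with Wasserstein distance $W_2$. Constants $C$ may change from line to line, but do not depend on $t$ or $\theta$.

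\section{Background and Assumptions}\label{section background}

Every assumption below is implied by the one with the same label in \cite{W}.

\subsection{Activation, Loss and Data}

Let $\sigma(s)=\max\{s,\kappa s\}$ with $\kappa\in[0,1)$, so that $\kappa=0$ is ReLU, and put $\sigma'(s)=\kappa+(1-\kappa)1_{\{s>0\}}$. Define
\[
\phi(\theta;x)=a\,\sigma(u\cdot z),\qquad \Theta=\{(a,u):|a|<|u|\},\qquad K=\{\theta\in\cT:|\theta|=1\}.
\]
The function $\phi$ is two-homogeneous in $\theta$ and odd in $a$, and $|\phi|\le|\theta|^2|z|$. The loss $\ell:\R\times\R\to[0,\infty)$ and the data distribution $\P$ satisfy the following.
\begin{itemize}
\item[(L1)] $\ell$ is continuous.
\item[(L2)] $\ell(\cdot,y)$ is $C^1$ for every $y$, and $|\partial_1\ell|\le C_\ell$.
\item[(L3)] $\ell(\cdot,y)$ is convex for every $y$.
\item[(P1)] $\P$ is a Borel probability measure on $\R^d\times\R$.
\item[(P2)] $\E|z|<\infty$.
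\item[(P4)] $\E\big[\,|z|\,|1_{\{u\cdot z>0\}}-1_{\{v\cdot z>0\}}|\,\big]\le C|u-v|$ for all unit vectors $u,v\in\R^{d+1}$.
\item[(LP2)] $\E\,\ell(0,y)<\infty$.
\end{itemize}

\subsection{The Risk Functional}

For $\pi\in\mathcal P_2(\cT)$, the realization, the risk and the second moment are
\[
f_\pi(x)=\int\phi(\theta;x)\d\pi(\theta),\qquad \Risk(\pi)=\E\,\ell(f_\pi(x),y),\qquad N(\pi)=\int|\theta|^2\d\pi .
\]
All three are finite. We set $\Risk_*=\inf_{\pi\in\mathcal P_2(\cT)}\Risk(\pi)$.

\begin{remark}
Assumption (P3) of \cite{W} says that the functions $\phi(\theta;\cdot)$ span a dense subspace of the integrable functions of $x$. It serves only to identify $\Risk_*$ with the minimum Bayes risk. Indeed, by dilating, reflecting $a$ and averaging, every element of the span is a realization. The map $f\mapsto\E\,\ell(f(x),y)$ is Lipschitz on $L^1$, so under (P3) its infimum over $L^1$ is $\Risk_*$. The infimum over all measurable $f$ is the same, by dominated convergence and the bound $\ell(f1_{\{|f|\le n\}},y)\le\ell(f,y)+\ell(0,y)$.
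\end{remark}

\subsection{Wasserstein Gradient Flows}

Given a curve $\pi_t$, abbreviate $f_t=f_{\pi_t}$ and $\rho_t=\partial_1\ell(f_t(x),y)$. The velocity potential and the associated vector field on $\cT$ are
\[
g_t(\theta)=\E[\rho_t\,\phi(\theta;x)],\qquad V_t(\theta)=\E[\rho_t\,\nabla_\theta\phi(\theta;x)],
\]
where $\nabla_\theta\phi:=\big(\sigma(u\cdot z),\,a\,\sigma'(u\cdot z)\,z\big)$. A \emph{gradient flow} of $\Risk$ is a $W_2$-continuous curve $(\pi_t)_{t\geq0}$ in $\mathcal P_2(\cT)$ which solves
\[
\partial_t\pi_t=\div(\pi_tV_t)
\]
in the sense of distributions on $(0,\infty)\times\R^{d+2}$. Our statements hold for every such curve, so well-posedness does not enter. As in \cite{W}, $\Om$ denotes the set of all locally uniform limits $(g,V)$ on $\cT$ of sequences $(g_{t_n},V_{t_n})$ with $t_n\to\infty$.

\subsection{Continuity Equations}\label{section continuity}

We use two standard facts.
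\begin{itemize}
\item[(F1)] If $\mu_n\to\mu$ in $W_2$, then $\int\psi\d\mu_n\to\int\psi\d\mu$ for every continuous $\psi$ of at most quadratic growth \cite[Theorem 6.9]{Vi}.
\item[(F2)] Let $v_t(\theta)$ be a continuous vector field on $[0,\infty)\times\R^n$ which is Lipschitz in $\theta$, uniformly on bounded time intervals, and let $X_t$ be its flow. Every $W_2$-continuous distributional solution of $\partial_t\mu_t+\div(\mu_tv_t)=0$ in $\mathcal P_2(\R^n)$ satisfies $\mu_t=(X_t)_\sharp\mu_0$ \cite[Proposition 8.1.8]{AGS}.
\end{itemize}

\subsection{Initial Condition and Morse-Sard Property}

Assumption (IC1) of \cite{W}, that $\pi_0\in\mathcal P_2(\cT)$, is part of the definition of a gradient flow. The remaining two assumptions are imposed only where we name them.
\begin{itemize}
\item[(IC2)] $\pi_0$ is \emph{omni-directional}: it gives positive mass to every non-empty open cone in $\Theta$.
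\item[(M-S)] For every $(g,V)\in\Om$, almost every $s\in\R$ is a \emph{regular value}: there is no $\theta\in K$ with $g(\theta)=s$ at which the component of $V(\theta)$ tangent to the unit sphere vanishes.
\end{itemize}

\section{Evolution of the Parameter Distribution}\label{section main}

From now on, $\pi_t$ is a gradient flow of $\Risk$.

\subsection{The Flow Map}

The first lemma says that the kink of the activation does no harm on $\cT$.

\begin{lemma}\label{lemma flow}
\begin{enumerate}
\item On $\cT$, the field $V_t$ is one-homogeneous, continuous in $t$ and $C$-Lipschitz in $\theta$, and $\theta\cdot V_t=2g_t$. On $\Theta$ we have $V_t=\nabla g_t$.
\item The flow $X_t$ of $-V_t$ maps each of $\cT$ and $\Theta$ onto itself, and $\pi_t=(X_t)_\sharp\pi_0$. Under {\rm(IC2)}, every $\pi_t$ is omni-directional.
\item $\Risk(\pi_t)$ is non-increasing, and $\frac{d}{dt}N(\pi_t)=-4\int g_t\d\pi_t$.
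\end{enumerate}
\end{lemma}

\subsection{Growth of Second Moments}

Convexity of the loss limits how fast the second moment can grow.

\begin{lemma}\label{lemma convexity}
For every $\nu\in\mathcal P_2(\cT)$,
\begin{equation}\label{eq convexity}
\frac14\,\frac{d}{dt}N(\pi_t)\le\Risk(\nu)-\Risk(\pi_t)-\int g_t\d\nu .
\end{equation}
In particular, $N(\pi_t)\le N(\pi_0)+4\Risk(\delta_0)\,t$.
\end{lemma}

Linear growth is incompatible with a non-zero limiting potential. This is the central step.

\begin{lemma}\label{lemma zero limit}
Assume {\rm(IC2)} and {\rm(M-S)}. If $(g_t,V_t)\to(g,V)$ locally uniformly on $\cT$ as $t\to\infty$, then $g=0$.
\end{lemma}

\subsection{Main Results: Lipschitz Loss}

The following contains both the main theorem \cite[Theorem 3.5]{W} and its companion without the Morse-Sard condition \cite[Theorem 3.6]{W}.

\begin{theorem}\label{theorem main}
Assume {\rm(L1)--(L3), (P1), (P2), (P4)} and {\rm(LP2)}.
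\begin{enumerate}
\item The family $(g_t,V_t)_{t\geq0}$ is precompact for locally uniform convergence on $\cT$, so $\Om\neq\emptyset$. The set $\Om$ has exactly one element if and only if $g_t$ converges as $t\to\infty$, pointwise or equivalently locally uniformly.
\item $\Risk(\pi_t)\to\Risk_*$ if and only if $\Om=\{(0,0)\}$.
\item Assume also {\rm(IC2)} and {\rm(M-S)}. Then $\Risk(\pi_t)\to\Risk_*$ if and only if $\Om$ has exactly one element. In that case $(g_t,V_t)\to(0,0)$ locally uniformly.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary minimizer}
Under the assumptions of Theorem \ref{theorem main}(3), let $\pi_{t_n}\to\pi_\infty$ in $W_2$ for some $t_n\to\infty$. If $\Om$ has one element, then $\pi_\infty$ minimizes $\Risk$. The condition on $\Om$ is automatic if the whole curve $\pi_t$ converges in $W_2$.
\end{corollary}

\subsection{Power Loss and Bounded Data}

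A variant of the criterion for non-Lipschitz loss is stated in \cite[Theorem 3.10]{W} under abstract conditions, which are verified there for power losses. We do not treat that variant in its abstract form, but the proof carries over to these losses, including squared error.

\begin{theorem}\label{theorem power}
Let $\P$ have compact support and satisfy {\rm(P1)} and {\rm(P4)}. Then statements (1)--(3) of Theorem \ref{theorem main} hold for $\ell(\alpha,y)=|\alpha-y|^p/p$ with $1<p<\infty$.
\end{theorem}

\section{Examples}\label{section examples}

\begin{example}[Classification without label noise]
Let $y\in\{-1,1\}$ be a function of $x$ and let $\ell(\alpha,y)=\log(1+e^{-\alpha y})$, extended to $|y|>1$ by clipping $y$ to $[-1,1]$. No finite-valued predictor is optimal, so (LP1) and (LP3) fail and the theorem of \cite{W} does not apply directly, see \cite[Example 4.2]{W}. Theorem \ref{theorem main} applies as soon as the inputs satisfy (P2) and (P4).
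\end{example}

\begin{example}[Initial condition]
The uniform distribution on $[-1,1]\times S^d$ is supported in $\cT$. It satisfies (IC2), because every non-empty open cone in $\Theta$ meets $(-1,1)\times S^d$ in a non-empty relatively open set.
\end{example}

\section{Conclusion}\label{section conclusion}

The convergence criterion rests on two differential inequalities, one for the second moment and one for $-g-c|\theta|^2$. Two questions raised in \cite{W} are not settled here.
\begin{itemize}
\item Does the velocity potential always converge?
\item Can (M-S) be dropped? By Appendix \ref{appendix sard}, in any counterexample $\max_K|V_t-V|$ would tend to zero without being square-integrable in time.
\end{itemize}

\appendix

\section{Proofs}\label{appendix proofs}

\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{lemma flow}]
{\bf First claim.} We have $g_t=a\,h_t(u)$ and $V_t=(h_t(u),\,a\,k_t(u))$, where
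\[
h_t(u)=\E[\rho_t\,\sigma(u\cdot z)],\qquad k_t(u)=\E[\rho_t\,\sigma'(u\cdot z)\,z].
\]
Homogeneity is clear. Since $\sigma(s)=s\,\sigma'(s)$, we get $u\cdot k_t=h_t$ and hence $\theta\cdot V_t=2g_t$. By (F1), $f_t(x)$ is continuous in $t$, and by dominated convergence so is $V_t(\theta)$.

As $|\rho_t|\le C_\ell$, the function $h_t$ is $C$-Lipschitz and $|k_t|\le C$. For non-zero $(a,u),(a',v)\in\cT$, assumption (P4) and $|a|\le|u|$ give
\[
|a\,k_t(u)-a'k_t(v)|\le C|u|\,\Big|\frac u{|u|}-\frac v{|v|}\Big|+C|a-a'|\le 2C|u-v|+C|a-a'| .
\]
Together with $|V_t|\le C|\theta|$, this is the Lipschitz bound.

Let $u\neq0$ and $v=u+(0,\dots,0,\eps)$ with $\eps>0$. Then $v\cdot z>0$ whenever $u\cdot z=0$. Applying (P4) to $u/|u|$ and $v/|v|$ and letting $\eps\to0$ shows that
\begin{equation}\label{eq null}
\P(u\cdot z=0)=0\qquad\text{for all }u\neq0 .
\end{equation}
We may therefore differentiate under the expectation, and $V_t=\nabla g_t$ on $\Theta$.

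{\bf Second claim.} Extend $V_t$ to $\R^{d+2}$ by $V_t(a,u):=V_t(\bar a,u)$, where $\bar a$ is the point of $[-|u|,|u|]$ closest to $a$. The extension is $C$-Lipschitz and one-homogeneous. Hence $X_t$ is a homeomorphism of $\R^{d+2}$ which commutes with dilations, and $\pi_t=(X_t)_\sharp\pi_0$ by (F2). Along a trajectory, $m=|u|^2-a^2$ satisfies
\[
|\dot m|=2\,|a-\bar a|\,|h_t(u)|\le C\,(|a|-|u|)_+\,|u|\le C|m| .
\]
The sign of $m$ is thus constant, so $X_t$ maps each of $\Theta$ and $\cT$ onto itself. The preimage under $X_t$ of a non-empty open cone in $\Theta$ is again such a cone, so omni-directionality is preserved.

{\bf Third claim.} On a bounded time interval, $|X_t\theta|$ and $|\partial_tX_t\theta|$ are at most a multiple of $|\theta|$. The difference quotients in $t$ of $|X_t\theta|^2$ and $\phi(X_t\theta;x)$ are therefore dominated by a multiple of $|\theta|^2|z|\in L^1(\pi_0\otimes\P)$. At any fixed time, the chain rule applies to $\phi(X_t\theta;x)$ almost everywhere for $\pi_0\otimes\P$: either $\theta=0$ and the function vanishes identically, or $X_t\theta\in\cT\setminus\{0\}$ and \eqref{eq null} applies. Dominated convergence and Fubini's theorem give
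\begin{align*}
\frac d{dt}N(\pi_t)&=-2\int\theta\cdot V_t\d\pi_t=-4\int g_t\d\pi_t,\\
\frac d{dt}\Risk(\pi_t)&=-\E\Big[\rho_t\int\nabla_\theta\phi\cdot V_t\d\pi_t\Big]=-\int|V_t|^2\d\pi_t\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma convexity}]
By convexity of the loss and Lemma \ref{lemma flow}(3),
\[
\Risk(\nu)-\Risk(\pi_t)\geq\E[\rho_t\,(f_\nu-f_t)]=\int g_t\d\nu-\int g_t\d\pi_t=\int g_t\d\nu+\frac14\,\frac d{dt}N(\pi_t).
\]
For the linear bound, take $\nu=\delta_0$ and use $g_t(0)=0$ and $\Risk(\pi_t)\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma zero limit}]
Homogeneity and the identities $\theta\cdot V=2g$ on $\cT$ and $V=\nabla g$ on $\Theta$ pass to the limit. Let $c>0$ be such that $-c$ is a regular value, and set
\[
q=-g-c|\theta|^2,\qquad W=-V-2c\,\theta .
\]
Then $\theta\cdot W=2q$, and $W=\nabla q$ on $\Theta$. The field $W$ has no zero on the compact set $K$, since at such a point $V=-2c\,\theta$ would be normal to the sphere and $g=\frac12\theta\cdot V=-c$. By uniform convergence on $K$ and homogeneity, there is a time $T$ with $|V-V_t|\le|W|$ on $\cT$ for all $t\geq T$.

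The velocity is $-V_t=2c\,\theta+W+(V-V_t)$. Along every trajectory in $\Theta$, we thus have
\begin{equation}\label{eq chetaev}
\frac{d}{dt}\,q=4c\,q+|W|^2+W\cdot(V-V_t)\geq4c\,q\qquad\text{for }t\geq T,
\end{equation}
so $q(X_t\theta)\geq e^{4c(t-T)}q(X_T\theta)$. Take positive parts, integrate against $\pi_0$ over $\Theta$, and use $q_+\le C|\theta|^2$ and Lemma \ref{lemma convexity}:
\[
e^{4c(t-T)}\int_\Theta q_+\d\pi_T\le\int_\Theta q_+\d\pi_t\le C\,N(\pi_t)\le C(1+t).
\]
Letting $t\to\infty$ shows that the open cone $\Theta\cap\{q>0\}$ is $\pi_T$-null. It is therefore empty, because $\pi_T$ is omni-directional. Hence $g\geq-c|\theta|^2$ on $\Theta$, and on $\cT$ by continuity. By (M-S), $c$ can be taken arbitrarily small, so $g\geq0$. Since $g$ is odd in $a$, it vanishes.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{theorem main}]
{\bf Step 1.} The fields $V_t$ are $C$-Lipschitz, $V_t(0)=0$ and $g_t=\frac12\theta\cdot V_t$. Precompactness follows from the Arzel\`a-Ascoli theorem, and a precompact curve converges exactly when it has one limit point. Each $(g,V)\in\Om$ is determined by $g$, since $V$ is continuous on $\cT$ and equals $\nabla g$ on $\Theta$. This proves (1).

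{\bf Step 2.} Suppose that $\Om=\{(0,0)\}$ and fix $\nu\in\mathcal P_2(\cT)$. Then $|\int g_t\d\nu|\le N(\nu)\max_K|g_t|\to0$. Using first $N\geq0$ and then \eqref{eq convexity}, we find
\[
0\le\limsup_{t\to\infty}\frac14\,\frac d{dt}N(\pi_t)\le\Risk(\nu)-\lim_{t\to\infty}\Risk(\pi_t).
\]
As $\nu$ is arbitrary, $\Risk(\pi_t)\to\Risk_*$.

{\bf Step 3.} Suppose that $\Risk(\pi_t)\to\Risk_*$. Fix $\theta\in\cT$ and $s>0$, and write $\phi=\phi(\theta;x)$. The function $f_t+s\phi$ is the realization of $\frac12(\sqrt2\,\mathrm{id})_\sharp\pi_t+\frac12\delta_{\sqrt{2s}\,\theta}$, so its risk is at least $\Risk_*$. By convexity,
\begin{equation}\label{eq neuron}
\frac{\Risk_*-\Risk(\pi_t)}s\le\E\big[\partial_1\ell(f_t+s\phi,y)\,\phi\big]\le g_t(\theta)+\omega(s),
\end{equation}
where
\[
\omega(s):=\E\Big[\,|\phi|\,\sup_{\alpha\in\mathbb Q}\big|\partial_1\ell(\alpha+s\phi,y)-\partial_1\ell(\alpha,y)\big|\Big].
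\]
Each function $\partial_1\ell(\cdot,y)$ is continuous, monotone and bounded, hence uniformly continuous. Dominated convergence gives $\omega(s)\to0$ as $s\to0$. Letting $t\to\infty$ and then $s\to0$ in \eqref{eq neuron}, we see that $g\geq0$ for every $(g,V)\in\Om$. Oddness in $a$ gives $g=0$, and $\Om=\{(0,0)\}$ by Step 1. This completes (2).

{\bf Step 4.} Under (IC2) and (M-S), Step 1 and Lemma \ref{lemma zero limit} show that a unique element of $\Om$ must be $(0,0)$. Thus (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary minimizer}]
By (F1), $f_{t_n}\to f_{\pi_\infty}$ pointwise and $|f_{t_n}|\le N(\pi_{t_n})|z|\le C|z|$. Hence $\Risk(\pi_\infty)=\lim_n\Risk(\pi_{t_n})=\Risk_*$. If the whole curve converges, then $\rho_t$ converges pointwise and boundedly, so $g_t$ converges pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem power}]
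The bound $|\partial_1\ell|\le C_\ell$ has to be replaced in three places.

For Lemma \ref{lemma flow}, note that $|f_t|\le C\,N(\pi_t)$ on the support of $\P$. So $\rho_t$ is bounded on bounded time intervals, and the lemma holds with constants depending on the interval. This suffices for Lemmas \ref{lemma convexity} and \ref{lemma zero limit}.

For Step 1, we have $\E|\rho_t|^{p/(p-1)}=p\,\Risk(\pi_t)\le p\,\Risk(\pi_0)$. H\"older's inequality and (P4) give $|k_t|\le C$ and $|k_t(u)-k_t(v)|\le C|u-v|^{1/p}$ for unit vectors $u,v$. Hence the fields $V_t=(u\cdot k_t,\,a\,k_t)$ are uniformly bounded and equicontinuous on $K$, and precompact by homogeneity.

For Step 3, let $\gamma=\min\{1,p-1\}$. Then $|\partial_1\ell(\alpha+\beta,y)-\partial_1\ell(\alpha,y)|\le C|\beta|^\gamma(1+\ell(\alpha,y))$ for $|\beta|\le1$. With $M=\|\phi\|_{L^\infty(\P)}$, inequality \eqref{eq neuron} therefore holds for $sM\le1$ with $\omega(s)=CM(sM)^\gamma(1+\Risk(\pi_0))$.
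\end{proof}

\section{The Morse-Sard Property}\label{appendix sard}

Assumption (M-S) was used only to absorb the error term in \eqref{eq chetaev}. If the error decays fast enough, it can be absorbed by letting $c$ decrease in time instead.

\begin{lemma}
Assume {\rm(IC2)}, and let $(g_t,V_t)\to(g,V)$ locally uniformly on $\cT$. If $\eps(t):=\max_K|V_t-V|$ satisfies $\int_0^\infty\eps^2\d t<\infty$, then $g=0$ and $\Risk(\pi_t)\to\Risk_*$.
\end{lemma}

\begin{proof}
Fix $c_0>0$ and put $c(t)=c_0+\frac14\int_t^\infty\eps^2\d s$ and $q_t=-g-c(t)|\theta|^2$. Along trajectories in $\Theta$, the computation in \eqref{eq chetaev} now gives
\[
\frac d{dt}\,q_t\geq4c(t)\,q_t+|\nabla q_t|^2-\eps\,|\theta|\,|\nabla q_t|+\tfrac14\,\eps^2|\theta|^2\geq4c(t)\,q_t
\]
at all times. So $(q_t)_+$ grows at least at the exponential rate $4c_0$ along trajectories, starting from any time $T$. As in the proof of Lemma \ref{lemma zero limit}, this forces $q_T\le0$, that is, $g\geq-c(T)|\theta|^2$. Letting $T\to\infty$ and $c_0\to0$ gives $g\geq0$, and hence $g=0$. Theorem \ref{theorem main}(2) finishes the proof.
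\end{proof}

\begin{thebibliography}{MMN18}

\bibitem[AGS08]{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\newblock {\em Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
\newblock Second edition, Birkh\"auser, 2008.

\bibitem[BC22]{BC}
F.~Bach and L.~Chizat.
\newblock Gradient descent on infinitely wide neural networks: global convergence and generalization.
\newblock In {\em Proc. Int. Cong. Math. 2022}, Vol.~7, pages 5398--5419. arXiv:2110.08084.

\bibitem[CB18]{CB18}
L.~Chizat and F.~Bach.
\newblock On the global convergence of gradient descent for over-parameterized models using optimal transport.
\newblock In {\em Advances in Neural Information Processing Systems} 31, 2018.

\bibitem[CB20]{CB20}
L.~Chizat and F.~Bach.
\newblock Implicit bias of gradient descent for wide two-layer neural networks trained with the logistic loss.
\newblock In {\em Conference on Learning Theory}, 2020. arXiv:2002.04486.

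\bibitem[Kha02]{Kh}
H.~K. Khalil.
\newblock {\em Nonlinear Systems}.
\newblock Third edition, Prentice Hall, 2002.

\bibitem[MMN18]{MMN}
S.~Mei, A.~Montanari and P.-M. Nguyen.
\newblock A mean field view of the landscape of two-layer neural networks.
\newblock {\em Proc. Natl. Acad. Sci. USA} 115:E7665--E7671, 2018.

\bibitem[PPP26]{PPP}
R.~Petit, C.~Poon and G.~Peyr\'e.
\newblock On the global convergence of gradient flow for wide shallow models beyond homogeneous nonlinearities.
\newblock arXiv:2605.10775, 2026.

\bibitem[SS20]{SS}
J.~Sirignano and K.~Spiliopoulos.
\newblock Mean field analysis of neural networks: a law of large numbers.
\newblock {\em SIAM J. Appl. Math.} 80:725--752, 2020.

\bibitem[Vil09]{Vi}
C.~Villani.
\newblock {\em Optimal Transport: Old and New}.
\newblock Springer, 2009.

\bibitem[Woj20]{W}
S.~Wojtowytsch.
\newblock On the convergence of gradient descent training for two-layer ReLU-networks in the mean field regime.
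\newblock arXiv:2005.13530, 2020.

\end{thebibliography}

\end{document}
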